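\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{color}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\tdef}[1]{\textcolor{blue}{\emph{#1}}}
\renewcommand{\S}{\mathrm{S}}
\newcommand{\lmax}{\operatorname{lmax}}
\newcommand{\rmax}{\operatorname{rmax}}
\newcommand{\slmax}{\operatorname{slmax}}
\newcommand{\asc}{\operatorname{asc}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\sldes}{\operatorname{sldes}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\arm}{\operatorname{arm}}
\newcommand{\LT}{\mathcal{L}}
\newcommand{\nil}{\varnothing}
\newcommand{\up}{\mathsf{U}}
\newcommand{\dn}{\mathsf{D}}

\title{Left ternary trees, fighting fish\\ and two-stack sortable permutations}
\author{Claude}
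\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2017, Duchi, Guerrini, Rinaldi and Schaeffer conjectured that the fin length, the number of tails and the two sizes of fighting fish are jointly distributed like four natural statistics of left ternary trees, and they asked for a bijective proof. We give such a proof by extending to left ternary trees Fang's bijection between two-stack sortable permutations and fighting fish, with all of its statistics and one more. The main tool is a new decomposition of left ternary trees, computed by sweeping a decorated Dyck path. With generating functions, we then strengthen the conjecture by a further statistic, so that it also contains an equidistribution due to Eu, Fu and Pan (2025).
\end{abstract}

\section{Introduction}

Fighting fish are branching surfaces made of square cells, introduced by Duchi, Guerrini, Rinaldi and Schaeffer in \cite{fish}. Those with $n+1$ lower free edges are counted by
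\begin{equation}\label{eq:enum}
\frac{2}{(n+1)(2n+1)}\binom{3n}{n},
\end{equation}
as are two-stack sortable permutations of length $n$ \cite{west,zeilberger} and left ternary trees with $n$ nodes \cite{ddp,js}. In \cite{fish-enum}, the same authors showed by computation that the fin length of fish is distributed like the core size of trees. They conjectured that this remains true when tails are matched with right branches, and the two kinds of lower free edges with the two parities of abscissas. They asked for a bijection, and reported one in two special cases.

In response, Fang \cite{fang} built a bijection $\phi$ from two-stack sortable permutations to fighting fish that translates all the fish statistics of the conjecture, but does not involve trees. Eu, Fu and Pan \cite{efp} later linked fish and left ternary trees directly, with a theorem that covers the parities but neither the fin nor the tails. To our knowledge, the conjecture has remained open, even as an identity between numbers. We prove it by adding left ternary trees to Fang's theorem. Definitions are given in the next section.

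\begin{thm}\label{thm:main}
There is an explicit bijection $\psi$ from two-stack sortable permutations to non-empty left ternary trees with the following property. Let $\pi$ have $i$ ascents, $j$ descents and $m$ left-to-right maxima, and let its image $\S(\pi)$ under stack-sorting have $k$ left-to-right maxima and $\ell$ entries $a$ placed before $a-1$. Then $\psi(\pi)$ has $i$ nodes of odd abscissa, $j$ non-root nodes of even abscissa, a core of size $k$, exactly $\ell$ right branches, and an arm of $m$ nodes.
\end{thm}

\begin{cor}[Conjecture~1 of \cite{fish-enum}]\label{cor:conj}
Left ternary trees with $i$ nodes of odd abscissa, $j$ non-root nodes of even abscissa, core size $k$ and $\ell$ right branches are in explicit bijection with fighting fish having $i+1$ lower left and $j+1$ lower right free edges, fin length $k+1$ and $\ell+1$ tails. The same holds with ``left'' and ``right'' exchanged on the free edges.
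\end{cor}

The statement in \cite{fish-enum} is loose about shifts by one. Ours are forced by the one-cell fish, and agree with the generating functions of that article. Our second result adds one more statistic on all three sides.

\begin{thm}\label{thm:zeros}
For all $i,j,\ell\geq0$ and $k,r\geq1$, the following sets have the same cardinality:
\begin{itemize}
\item left ternary trees with the parameters $i,j,k,\ell$ of Theorem~\ref{thm:main} and $r$ nodes of abscissa $0$;
\item two-stack sortable permutations with the parameters $i,j,k,\ell$ of Theorem~\ref{thm:main} and $r$ right-to-left maxima;
\item fighting fish with $i+1$ lower left and $j+1$ lower right free edges, fin length $k+1$, $\ell+1$ tails, and an upper jaw of $r$ cells.
\end{itemize}
\end{thm}

Summing over $r$ gives back the conjecture. Summing over $k$ and $\ell$ and reflecting the fish gives the equidistribution in \cite[Theorem~1.4]{efp}.

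Both theorems rest on one bijection (Proposition~\ref{prop:theta}), which turns a left ternary tree with an integer between $0$ and its core size into a pair of trees. It reads a path encoding of the tree step by step, and rewrites it with the help of a carrier. From it we obtain a recursive decomposition of trees isomorphic to Fang's decomposition of permutations, hence Theorem~\ref{thm:main}. Running the same sweep from an arbitrarily large height leads to Theorem~\ref{thm:zeros}.

\section{Preliminaries and previous work}

We write $[\mathcal P]$ for $1$ if the statement $\mathcal P$ holds and $0$ otherwise, and $\epsilon$ for the empty word. The \tdef{stack-sorting operator} on words of distinct integers is given by $\S(\epsilon)=\epsilon$ and $\S(\alpha\, n\,\beta)=\S(\alpha)\,\S(\beta)\,n$, where $n$ is the largest letter. A non-empty permutation $\pi$ is \tdef{two-stack sortable} (a \tdef{2SSP}) if $\S(\S(\pi))$ is increasing. Let $\mathcal T$ consist of all 2SSPs together with $\epsilon$. The numbers of ascents, descents, left-to-right maxima and right-to-left maxima are denoted by $\asc$, $\des$, $\lmax$ and $\rmax$. Following \cite{fang}, we put $\slmax(\pi)=\lmax(\S(\pi))$, and $\sldes(\pi)$ counts the entries $a$ placed before $a-1$ in $\S(\pi)$. All of these vanish on $\epsilon$.

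A triple $(\pi_1,\pi_2,i)$ with $\pi_1,\pi_2\in\mathcal T$ is \tdef{admissible} if $0\leq i\leq\slmax(\pi_2)$, and $i=0$ whenever $\pi_1=\epsilon$. Let $k$ be the length of $\pi_1$. We define $C(\pi_1,\pi_2,i)$ as the permutation $\alpha\,n\,\beta$ in which $n$ is the largest entry and $\alpha,\beta$ are order-isomorphic to $\pi_1,\pi_2$, the entries of $\alpha$ being $1,\ldots,k$ if $i=0$, and $1,\ldots,k-1,k+a$ if $i\geq1$, with $a$ the $i$th left-to-right maximum of $\S(\pi_2)$. As in \cite{wy}, this notation merges the two constructions of \cite{fang}.

\begin{prop}[Propositions~3.2--3.7 of \cite{fang}]\label{prop:fang}
The map $C$ is a bijection from admissible triples to 2SSPs. For $\pi=C(\pi_1,\pi_2,i)$, we have
\begin{align*}
\slmax(\pi)&=\slmax(\pi_1)+\slmax(\pi_2)+1-i, & \lmax(\pi)&=\lmax(\pi_1)+1,\\
\sldes(\pi)&=\sldes(\pi_1)+\sldes(\pi_2)+[i>0], & \rmax(\pi)&=\rmax(\pi_2)+1,\\
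\asc(\pi)&=\asc(\pi_1)+\asc(\pi_2)+[\pi_1\neq\epsilon],\\
\des(\pi)&=\des(\pi_1)+\des(\pi_2)+[\pi_2\neq\epsilon].
\end{align*}
\end{prop}

We put $\omega(\epsilon)=1$, and $\omega(\pi)=p^{\asc(\pi)}q^{\des(\pi)+1}s^{\sldes(\pi)}$ for a 2SSP $\pi$. The total degree of $\omega(\pi)$ in $p,q$ is the length of $\pi$, and Proposition~\ref{prop:fang} gives
\begin{equation}\label{eq:omega}
\omega(C(\pi_1,\pi_2,i))=
\begin{cases}
q\,\omega(\pi_2)&\text{if }\pi_1=\epsilon,\\
p\,s^{[i>0]}\,\omega(\pi_1)\,\omega(\pi_2)&\text{otherwise.}
\end{cases}
\end{equation}

A \tdef{cell} is a unit square tilted by 45 degrees, and an edge is \tdef{free} if it is not glued to another. A \tdef{fighting fish} is grown from one cell, its \tdef{head}, by repeating the following moves: glue a new cell to a free upper right or lower right edge; or, when a cell has neighbors on both of its right edges and the two edges of these neighbors that face each other are free, glue a new cell to both. A \tdef{tail} is the right corner of a cell whose two right edges are free. The \tdef{fin} is the part of the boundary running counterclockwise from the left corner of the head to the first tail. The \tdef{upper jaw} consists of the head and the cells reached from it by repeatedly crossing upper right edges. It is the mirror image of the jaw of \cite{efp}.

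\begin{prop}[Theorem~1.1 of \cite{fang}]\label{prop:phi}
There is a bijection $\phi$ from 2SSPs to fighting fish such that $\phi(\pi)$ has $\asc(\pi)+1$ lower left and $\des(\pi)+1$ lower right free edges, fin length $\slmax(\pi)+1$, and $\sldes(\pi)+1$ tails.
\end{prop}

A \tdef{ternary tree} is either the empty tree $\nil$, or a root with left, middle and right subtrees, written $(L,M,R)$. Once the root is given an \tdef{abscissa}, the left, middle and right children of a node of abscissa $j$ receive the abscissas $j+1$, $j$ and $j-1$. Let $\LT_j$ be the set of trees, $\nil$ included, with no negative abscissa when the root has abscissa $j$. Thus $\LT_{-1}=\{\nil\}$, and for $j\geq0$ we have $(L,M,R)\in\LT_j$ if and only if $(L,M,R)\in\LT_{j+1}\times\LT_j\times\LT_{j-1}$. The elements of $\LT_0$ are the \tdef{left ternary trees}. When non-empty, they have the form $(L,M,\nil)$.

The \tdef{core} of a tree $T$ is the set of nodes reached from the root by left and middle edges only, and $\core(T)$ is its size. A \tdef{right branch} is a maximal non-empty path of right edges. The \tdef{arm} consists of the root, its left child if there is one, and the nodes reached from this child by middle edges. Its size is $\arm(T)$, with $\arm(\nil)=0$.

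The families counted by \eqref{eq:enum} are connected in many ways. Non-separable planar maps were related to 2SSPs by Goulden and West \cite{gw}, to left ternary trees in \cite{ddp,js}, and to fighting fish by Duchi and Henriet \cite{dh}. Cioni, Ferrari and Henriet \cite{cfh} gave a non-recursive form of $\phi$, up to symmetry. Wen and Yan \cite{wy} recently carried Fang's decomposition over to $\beta(1,0)$-trees. As for our methods, encoding by weighted Dyck paths is classical \cite{flajolet}, and the idea of a carrier is borrowed from box-ball systems \cite{tm}. The proof of Theorem~\ref{thm:zeros} uses a quantity that does not depend on the height, in the spirit of the conserved quantities for planar maps in \cite{bg}.

\section{A decomposition of left ternary trees}\label{sec:decomp}

Let $s,c_0,c_1,\ldots$ be indeterminates. The \tdef{weight} $w(T)$ of $T\in\LT_j$ has a factor $c_m$ for each node of abscissa $m$, and a factor $s$ for each right branch. The abscissa $j$ of the root will always be clear from the context. We set $w^+(T)=s\,w(T)$ if $T$ is non-empty with an empty right subtree, and $w^+(T)=w(T)$ otherwise. Hanging $T$ as a right subtree increases the number of right branches precisely in the first case. Hence, for $(L,M,R)\in\LT_j$,
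\begin{equation}\label{eq:weight}
w(L,M,R)=c_j\,w(L)\,w(M)\,w^+(R),\qquad w^+(L,M,R)=s^{[R=\nil]}\,w(L,M,R).
\end{equation}
We start with a local move on trees.

\begin{prop}\label{prop:rho}
Let $h\geq2$. For $G=(L,M,R)\in\LT_{h-2}$ and $A\in\LT_h$, define $\rho(G,A)=(N,Q)$ by
\[
\begin{array}{lll}
N=(A,L,\nil), & Q=R, & \text{if } M=\nil,\\[2pt]
N=(A,L,(L',M',R)), & Q=R', & \text{if } M=(L',M',R').
\end{array}
\]
Then $\rho$ is a bijection from $(\LT_{h-2}\setminus\{\nil\})\times\LT_h$ to $(\LT_{h-1}\setminus\{\nil\})\times\LT_{h-3}$, and
\begin{equation}\label{eq:rho}
c_{h-1}\,w^+(G)\,w(A)=
\begin{cases}
c_{h-2}\,w^+(N)&\text{if }Q=\nil,\\
c_{h-2}\,w(N)\,w^+(Q)&\text{otherwise.}
\end{cases}
\end{equation}
\end{prop}
\begin{proof}
The root of $G$ moves from abscissa $h-2$ to $h-1$, and every other node keeps its abscissa. The two cases are told apart by whether the right subtree of $N$ is empty, and each of them only rearranges subtrees that can be chosen freely. So $\rho$ is a bijection.

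If $M=\nil$, then $Q=R$, and by \eqref{eq:weight} the left side of \eqref{eq:rho} is $c_{h-2}s^{[Q=\nil]}w(N)w^+(Q)$. We conclude with $w^+(N)=s\,w(N)$. If $M=(L',M',R')$, the left side is
\[
c_{h-1}c_{h-2}^2\,s^{[R=\nil]}\,w(A)\,w(L)\,w(L')\,w(M')\,w^+(R)\,w^+(R')=c_{h-2}\,w(N)\,w^+(Q),
\]
and we conclude with $w^+(N)=w(N)$.
\end{proof}

We now encode trees by paths. A \tdef{path} is a starting height together with a word in down steps $\dn$ and decorated up steps $\up_R$, which change the height by $-1$ and $+1$. An up step $\up_R$ leaving height $m$ must satisfy $m\geq0$ and $R\in\LT_{m-1}$, and has weight $c_mw^+(R)$. Down steps have weight $1$, and the weight $w(V)$ of a path $V$ is the product over its steps. Its length is $|V|$. A path \tdef{stays above $m$} if all its heights are at least $m$. An \tdef{exit path} ends at height $-1$, all its earlier heights being non-negative. We define
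\[
e(\nil)=\epsilon,\qquad e(L,M,R)=e(M)\,\up_R\,e(L)\,\dn,
\]
and for $T\neq\nil$ we let $e^-(T)$ be $e(T)$ without its last step. For $h\geq1$, an \tdef{$h$-tip} is a path from height $h$ that is either $\dn$, or $\up_KW$ with $W$ of even length staying above $h+1$.

\begin{prop}\label{prop:paths}
Let $j\geq0$ and $h\geq1$.
\begin{enumerate}
\item[(a)] The map $e$ is a weight-preserving bijection from $\LT_j$ to paths from $j$ to $j$ staying above $j$, and $|e(T)|=2\core(T)$. Hence $e^-$ is a weight-preserving bijection from $\LT_j\setminus\{\nil\}$ to paths from $j$ to $j+1$ staying above $j$.
\item[(b)] The paths of odd length from $h$ whose heights, except possibly the last, are at least $h$ are exactly the paths $e(A)Z$, with $A\in\LT_h$ and $Z$ an $h$-tip.
\item[(c)] The non-empty paths of even length from $h-1$ staying above $h-1$ are exactly the paths $e^-(N)Z$, with $N\in\LT_{h-1}\setminus\{\nil\}$ and $Z$ an $h$-tip.
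\end{enumerate}
The factorizations in (b) and (c) are unique.
\end{prop}
\begin{proof}
Part (a) follows by induction from \eqref{eq:weight}, on cutting a non-empty path at the last up step leaving height $j$. For (b) and (c), we cut at the last visit to height $h$. This visit exists, and by parity it is not the endpoint. If the next step is $\dn$, the path must end there. Otherwise the rest stays above $h+1$ and has even length. So the second factor is an $h$-tip, and (a) applies to the first. The converse is clear, and the cut is forced because an $h$-tip never returns to height $h$.
\end{proof}

We can now describe the sweep. For $h\geq1$, a \tdef{state of height $h$} is one of the following:
\begin{itemize}
\item an \tdef{idle} state $\langle V\rangle$, where $V$ is an exit path from $h-2$. Its weight is $w(V)$.
\item a \tdef{loaded} state $\langle G,W,V\rangle$, where $G\in\LT_{h-2}$ is non-empty, $W$ is a path of even length from $h$ staying above $h$, and $V$ is an exit path from the final height of $W$. Its weight is $c_{h-1}w^+(G)w(W)w(V)$.
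\end{itemize}
We think of $V$ as the unread input, of $(G,W)$ as the content of the carrier, and of $h$ as the current height of the output. The length $|\sigma|$ of a state $\sigma$ is $|V|$. The only state of height $1$ is $\langle\epsilon\rangle$.

Let $\sigma$ be a state of height $h\geq2$. Its input is non-empty, and we write it as $V=fV'$ with $f$ a step. The \tdef{transition} from $\sigma$ writes one step leaving height $h$, and moves to a state whose height is the final height of that step. If $\sigma$ is idle, the rules are:
\begin{enumerate}
\item[(1)] if $f=\dn$ or $f=\up_\nil$, write $f$ and move to $\langle V'\rangle$;
\item[(2)] if $f=\up_R$ with $R\neq\nil$, write $\dn$ and move to $\langle R,\epsilon,V'\rangle$.
\end{enumerate}
If $\sigma=\langle G,W,V\rangle$, we factor $Wf=e(A)Z$ by Proposition~\ref{prop:paths}(b) and compute $(N,Q)=\rho(G,A)$. The rules are then:
\begin{enumerate}
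\item[(3)] if $Q\neq\nil$, write $\dn$ and move to $\langle Q,\,e^-(N)Z,\,V'\rangle$;
\item[(4)] if $Q=\nil$ and $Z=\dn$, write $\up_N$ and move to $\langle V'\rangle$;
\item[(5)] if $Q=\nil$ and $Z=\up_KW'$, write $\up_K$ and move to $\langle N,W',V'\rangle$.
\end{enumerate}

\begin{prop}\label{prop:transition}
For $h\geq2$, the transition is a bijection from states $\sigma$ of height $h$ to pairs $(g,\sigma')$, where $g$ is a step leaving height $h$ and $\sigma'$ is a state at the final height of $g$. We have $|\sigma'|=|\sigma|-1$, and
\[
w(g)\,w(\sigma')=w(\sigma)\ \text{ if }g=\dn,\qquad
w(g)\,w(\sigma')=\frac{c_h}{c_{h-2}}\,w(\sigma)\ \text{ otherwise.}
\]
\end{prop}
\begin{proof}
We show that the five rules map bijectively onto five classes that partition the pairs $(g,\sigma')$.

Rule (1) gives every pair with $\sigma'$ idle and $g\in\{\dn,\up_\nil\}$ exactly once. In rule (2), $R$ is any non-empty tree of $\LT_{h-3}$ and $V'$ is any exit path from $h-1$. We thus get every pair with $g=\dn$ and $\sigma'$ loaded with an empty second entry.

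By Propositions~\ref{prop:paths}(b) and~\ref{prop:rho}, loaded states of height $h$ are in bijection with quadruples $(N,Q,Z,V')$, where $N\in\LT_{h-1}$ is non-empty, $Q\in\LT_{h-3}$, $Z$ is an $h$-tip, and $V'$ is an exit path from the final height of $Z$. By Proposition~\ref{prop:paths}(c), rule (3) then gives exactly once every pair with $g=\dn$ and $\sigma'$ loaded with a non-empty second entry. In rule (4), $V'$ is any exit path from $h-1$, so we get the pairs with $\sigma'$ idle and $g=\up_N$, $N\neq\nil$. In rule (5), $K$ is any tree of $\LT_{h-1}$ and $\langle N,W',V'\rangle$ is any loaded state of height $h+1$, so we get the pairs with $g$ an up step and $\sigma'$ loaded. These classes are disjoint and exhaustive.

For the weights, rule (1) only raises $f$ by two units, and in rule (2) both sides equal $c_{h-2}w^+(R)w(V')$. For a loaded state, we have $w(\sigma)=c_{h-1}w^+(G)w(A)w(Z)w(V')$. Applying \eqref{eq:rho}, we obtain
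\[
\begin{array}{c|l|l}
\text{rule}& w(\sigma) & w(g)\,w(\sigma')\\ \hline
(3)& c_{h-2}\,w(N)\,w^+(Q)\,w(Z)\,w(V') & c_{h-2}\,w^+(Q)\,w(N)\,w(Z)\,w(V')\\
(4)& c_{h-2}\,w^+(N)\,w(V') & c_h\,w^+(N)\,w(V')\\
(5)& c_{h-2}\,w^+(N)\,c_h\,w^+(K)\,w(W')\,w(V') & c_h\,w^+(K)\,c_h\,w^+(N)\,w(W')\,w(V'),
\end{array}
\]
as required.
\end{proof}

\begin{prop}\label{prop:sweep}
For $h\geq2$, there is a bijection from states $\sigma$ of height $h$ to pairs $(L,\sigma')$, with $L\in\LT_h$ and $\sigma'$ a state of height $h-1$, such that $|\sigma|=2\core(L)+1+|\sigma'|$. If $c_m=c_{m-2}$ for all $m\geq h$, then $w(\sigma)=w(L)w(\sigma')$.
\end{prop}
\begin{proof}
We apply transitions until the height first equals $h-1$. This happens, since the length decreases at each transition, and a transition is possible at every height at least $2$. The steps written form a path $e(L)\dn$ for a unique $L\in\LT_h$. Conversely, given any $(L,\sigma')$, Proposition~\ref{prop:transition} lets us undo the steps of $e(L)\dn$ from last to first, in a unique way. All transitions used start at heights at least $h$, which gives the claim on weights.
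\end{proof}

It remains to feed a tree to the sweep. A \tdef{cut tree} is a pair $(T,i)$ with $T\in\LT_0$ and $0\leq i\leq\core(T)$.

\begin{prop}\label{prop:cut}
There is a bijection from cut trees $(T,i)$ to pairs $(R,\sigma)$, with $R\in\LT_0$ and $\sigma$ a state of height $2$, such that $|\sigma|=2(\core(T)-i)+1$ and $w^+(R)\,w(\sigma)=s^{[i>0]}\,w(T)$.
\end{prop}
\begin{proof}
We write $e(T)\dn=XV$ with $|X|=2i$. By Proposition~\ref{prop:paths}(a), this identifies cut trees with pairs formed by a path $X$ of even length from $0$ staying above $0$, and an exit path $V$ from the final height of $X$.

If $X$ ends at height $0$, then $X=e(R)$ for a unique $R\in\LT_0$, and we take $\sigma=\langle V\rangle$. Otherwise, $X$ ends at an even height at least $2$. Cutting at its last visit to height $1$ gives $X=e^-(G)\up_RW$, and we take $\sigma=\langle G,W,V\rangle$. Here $G\neq\nil$ and $R$ are arbitrary in $\LT_0$, and $W$ is an arbitrary path of even length from $2$ staying above $2$. We therefore have a bijection.

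A non-empty tree of $\LT_0$ has an empty right subtree. In the first case, this gives $w^+(R)=s^{[i>0]}w(X)$. In the second case, it gives $w^+(G)=s\,w(G)$, while $i>0$ and $w(X)=w(G)c_1w^+(R)w(W)$. The equality of weights follows in both cases.
\end{proof}

For the rest of this section and in the next one, we set $c_m=q$ for $m$ even and $c_m=p$ for $m$ odd. Since $\langle\epsilon\rangle$ is the only state of height $1$, composing Proposition~\ref{prop:cut} with Proposition~\ref{prop:sweep} for $h=2$ gives our key result.

\begin{prop}\label{prop:theta}
There is a bijection $\theta\colon(T,i)\mapsto(L,R)$ from cut trees to $\LT_2\times\LT_0$ such that
\[
\core(L)=\core(T)-i,\qquad w(L)\,w^+(R)=s^{[i>0]}\,w(T).
\]
\end{prop}

Here is an example that uses all five rules. We write $\bullet$ for the one-node tree and $\up$ for $\up_\nil$, and we put $K=(\nil,\nil,\bullet)$ and $N=(\bullet,\nil,\nil)$. Take $e(T)=\up\up\up_K\up\dn^4$ and $i=0$. Then $R=\nil$, and the sweep runs as follows.
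\[
\begin{array}{c|l|c|c}
\text{height}&\text{state}&\text{rule}&\text{written}\\ \hline
2&\langle\up\up\up_K\up\dn^5\rangle&(1)\text{ twice}&\up\up\\
4&\langle\up_K\up\dn^5\rangle&(2)&\dn\\
3&\langle K,\epsilon,\up\dn^5\rangle&(3)&\dn\\
2&\langle\bullet,\up\up,\dn^5\rangle&(5)&\up\\
3&\langle\bullet,\up\dn,\dn^4\rangle&(4)&\up_N\\
4&\langle\dn^3\rangle&(1)\text{ three times}&\dn^3
\end{array}
\]
Thus $e(L)=\up\up\dn\dn\up\up_N\dn\dn$. Both $T$ and $L$ have core size $4$ and weight $p^3q^3s$.

We now state the decomposition. A triple $(T_1,T_2,i)$ with $T_1,T_2\in\LT_0$ is \tdef{admissible} if $0\leq i\leq\core(T_2)$, and $i=0$ whenever $T_1=\nil$. We define
\begin{itemize}
\item $C^\circ(\nil,T_2,0)=(\nil,T_2,\nil)$;
\item $C^\circ(T_1,T_2,i)=((L,A,R),B,\nil)$ if $T_1=(A,B,\nil)$, where $(L,R)=\theta(T_2,i)$.
\end{itemize}
In the second case, a new node with left subtree $L$ and right subtree $R$ is inserted in the arm of $T_1$, just after the root.

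\begin{prop}\label{prop:decomp}
The map $C^\circ$ is a bijection from admissible triples to non-empty left ternary trees. For $T=C^\circ(T_1,T_2,i)$, we have
\begin{gather*}
\core(T)=\core(T_1)+\core(T_2)+1-i,\qquad \arm(T)=\arm(T_1)+1,\\
w(T)=\begin{cases}
q\,w(T_2)&\text{if }T_1=\nil,\\
p\,s^{[i>0]}\,w(T_1)\,w(T_2)&\text{otherwise.}
\end{cases}
\end{gather*}
\end{prop}
\begin{proof}
The first construction gives each tree whose root has no left child exactly once, and the formulas are clear for it. Any other non-empty left ternary tree is uniquely of the form $((L,A,R),B,\nil)$, with $A\in\LT_1$, $B\in\LT_0$ and $(L,R)\in\LT_2\times\LT_0$ arbitrary. The pair $(A,B)$ amounts to a non-empty tree $T_1=(A,B,\nil)$ of $\LT_0$, and $(L,R)$ amounts to a cut tree by Proposition~\ref{prop:theta}. The arm gains one node, $\core(T)=\core(T_1)+1+\core(L)$, and \eqref{eq:weight} gives $w(T)=p\,w(T_1)w(L)w^+(R)$. Proposition~\ref{prop:theta} now yields the formulas.
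\end{proof}

\section{Bijection with permutations and fighting fish}

The decompositions of 2SSPs and of left ternary trees have the same shape, so we define
\[
\psi(\epsilon)=\nil,\qquad \psi(C(\pi_1,\pi_2,i))=C^\circ(\psi(\pi_1),\psi(\pi_2),i).
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $n$ that $\psi$ is a well-defined bijection from elements of $\mathcal T$ of length $n$ to left ternary trees with $n$ nodes, with
\begin{equation}\label{eq:stats}
\core(\psi(\pi))=\slmax(\pi),\qquad \arm(\psi(\pi))=\lmax(\pi),\qquad w(\psi(\pi))=\omega(\pi).
\end{equation}
This holds for $n=0$. Let $n\geq1$. By induction, and in particular by the first equality in \eqref{eq:stats}, the map $(\pi_1,\pi_2,i)\mapsto(\psi(\pi_1),\psi(\pi_2),i)$ is a bijection between the admissible triples of total size $n-1$ on the two sides. Both $C$ and $C^\circ$ are bijections that add one to the total size, so $\psi$ is a bijection in size $n$. The recurrences of Proposition~\ref{prop:decomp} are those of Proposition~\ref{prop:fang} and \eqref{eq:omega}, which proves \eqref{eq:stats}. Finally, the exponents of $p$, $q$ and $s$ in $w(\psi(\pi))$ count the nodes of odd abscissa, the nodes of even abscissa (root included), and the right branches.
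\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
By Theorem~\ref{thm:main} and Proposition~\ref{prop:phi}, the map $\phi\circ\psi^{-1}$ proves the first statement. For the second, we define $\iota$ on $\mathcal T$ by $\iota(\epsilon)=\epsilon$ and
\[
\iota(C(\pi_1,\pi_2,i))=
\begin{cases}
C(\iota(\pi_2),\iota(\pi_1),0)&\text{if }i=0,\\
C(\iota(\pi_1),\iota(\pi_2),i)&\text{if }i>0.
\end{cases}
\]
Every triple with $i=0$ is admissible, and $i>0$ forces both $\pi_1$ and $\pi_2$ to be non-empty. By induction with Proposition~\ref{prop:fang}, $\iota$ is thus a well-defined involution that preserves the length, $\slmax$ and $\sldes$, and exchanges $\asc$ and $\des$. The required bijection is $\phi\circ\iota\circ\psi^{-1}$.
\end{proof}

The next observation accounts for the additional statistic of Theorem~\ref{thm:zeros} on the side of fish.

\begin{prop}\label{prop:jaw}
For every 2SSP $\pi$, the upper jaw of $\phi(\pi)$ has $\rmax(\pi)$ cells.
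\end{prop}
\begin{proof}
Let $\pi=C(\pi_1,\pi_2,i)$. We recall from \cite[Section~4]{fang} how $\phi(\pi)$ is built. If $\pi_2=\epsilon$, we start from a single cell. Otherwise, we start from $\phi(\pi_2)$ and glue a new cell, by its upper right edge, to each lower left edge in a non-empty initial segment of the fin, adjacent new cells being glued together. The first new cell lies against the old head and becomes the new head. In both cases, if $\pi_1\neq\epsilon$, the fish $\phi(\pi_1)$ is then attached along one lower right edge, which does not affect the upper jaw. The upper jaw therefore has one cell if $\pi_2=\epsilon$, and one more cell than that of $\phi(\pi_2)$ otherwise. We conclude by induction, as $\rmax(\pi)=\rmax(\pi_2)+1$.
\end{proof}

\section{Generating function}

We now mark the nodes of abscissa $0$ with a new variable $v$. In the weights of Section~\ref{sec:decomp}, we take $c_0=qv$, while $c_m=q$ for even $m\geq2$ and $c_m=p$ for odd $m$. All series lie in $\mathbb Z[s,v,x][[p,q]]$, and ``degree'' means total degree in $p,q$. For a series $F$, we denote by $\overline F$ its value at $v=1$, and we put $\Delta F=(F-F|_{x=1})/(x-1)$. Let
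\[
F_j=\sum_{T\in\LT_j}w(T)\,x^{\core(T)},\qquad Y_j=\sum_{R\in\LT_j}w^+(R).
\]
These series have constant term $1$, and $Y_{-1}=1$. By \eqref{eq:weight},
\begin{equation}\label{eq:Fj}
F_j=1+x\,c_j\,Y_{j-1}F_jF_{j+1}\qquad(j\geq0).
\end{equation}
This is a weighted form of the system used in \cite{fish-enum}. The sweep replaces it by a single equation.

\begin{prop}\label{prop:equation}
We have
\begin{equation}\label{eq:catalytic}
F_0=1+qvx\,F_0+pvx\,(\overline{F_0}-1)(F_0+s\,\Delta F_0).
\end{equation}
\end{prop}
\begin{proof}
For $h\geq1$, let $\Phi_h=\sum_\sigma w(\sigma)\,x^{(|\sigma|-h+1)/2}$, summed over the states of height $h$. The exponents are non-negative integers, and there are finitely many states of each degree. Proposition~\ref{prop:cut} holds for arbitrary $c_m$, and gives
\begin{equation}\label{eq:Phi2}
Y_0\,\Phi_2=F_0+s\,\Delta F_0.
\end{equation}
Since $c_m=c_{m-2}$ for $m\geq3$, Proposition~\ref{prop:sweep} gives $\Phi_h=F_h\Phi_{h-1}$ for $h\geq3$. When $v=1$ it also applies to $h=2$, so that $\overline{\Phi_2}=\overline{F_2}$.

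We compute $\Phi_h$ in a second way, for $h\geq4$. We cut the input of a state at its first visit to height $h-2$, writing $V=V_0V_1$. Then $V_1$ is an arbitrary exit path from $h-2$, that is, $V_1=e(T_{h-2})\dn\cdots e(T_0)\dn$ with $T_j\in\LT_j$. For an idle state, $V_0$ is empty. Hence $\Phi_h=\Theta_hF_{h-2}\cdots F_0$, with
\[
\Theta_h=1+\sum_{(G,W,V_0)}c_{h-1}\,w^+(G)\,w(W)\,w(V_0)\,x^{|V_0|/2},
\]
where the sum is over the triples arising from loaded states. Comparing with $\Phi_h=F_h\cdots F_3\,\Phi_2$, we get
\begin{equation}\label{eq:conserved}
\frac{\Phi_2}{F_0F_1F_2}=\frac{\Theta_h}{F_{h-1}F_h}\qquad\text{for every }h\geq4.
\end{equation}
The up steps of $W$ and $V_0$ leave heights at least $h-1$. Thus every tree that contributes to $\Theta_h$, $F_{h-1}$ or $F_h$ has its root at abscissa at least $h-2$, and needs at least $h-1$ nodes to reach abscissa $0$. It follows that the terms of degree less than $h-1$ on the right of \eqref{eq:conserved} do not involve $v$. As $h$ is arbitrary, the left side does not depend on $v$ at all. Its value at $v=1$ is $1/(\overline{F_0}\,\overline{F_1})$, whence
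\begin{equation}\label{eq:product}
F_0F_1F_2=\overline{F_0}\,\overline{F_1}\,\Phi_2.
\end{equation}
Now \eqref{eq:Fj} for $j=0$ and $j=1$ gives
\[
F_0=1+qvx\,F_0F_1=1+qvx\,F_0+pvx\cdot qx\,Y_0F_0F_1F_2.
\]
We substitute \eqref{eq:product}, then use \eqref{eq:Phi2} and $qx\,\overline{F_0}\,\overline{F_1}=\overline{F_0}-1$ to obtain \eqref{eq:catalytic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
Let $E=\sum_{\pi\in\mathcal T}\omega(\pi)\,x^{\slmax(\pi)}v^{\rmax(\pi)}$. By Proposition~\ref{prop:fang} and \eqref{eq:omega},
\[
E=1+qvx\,E+pvx\,(\overline E-1)(E+s\,\Delta E),
\]
where the second term accounts for $\pi_1=\epsilon$, and $s\,\Delta E$ for the choices $1\leq i\leq\slmax(\pi_2)$. This is \eqref{eq:catalytic}, which determines the terms of each degree from those of lower degree. Therefore $E=F_0$, and the first two sets are equinumerous. The last two are in bijection by Propositions~\ref{prop:phi} and~\ref{prop:jaw}.
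\end{proof}

As a by-product, \eqref{eq:Fj} can be read as $F_j=1/(1-xc_jY_{j-1}F_{j+1})$. The series $E$, which counts 2SSPs by $\slmax$ and fish by fin length, thus has the Stieltjes continued fraction expansion
\[
E=\cfrac{1}{1-\cfrac{qv\,x}{1-\cfrac{pY_0\,x}{1-\cfrac{qY_1\,x}{1-\cdots}}}},
\]
in which each $Y_j$ is free of $x$ and has non-negative coefficients.

\section{Discussion}

Two natural strengthenings of our theorems are false, already in size $4$. First, Theorems~\ref{thm:main} and~\ref{thm:zeros} cannot be merged. Three left ternary trees with four nodes have an arm of three nodes and two nodes of abscissa $0$, but $1243$ and $1342$ are the only 2SSPs of length $4$ with $\lmax=3$ and $\rmax=2$. Second, the two kinds of edges on the fin cannot be matched with the two parities in the core. There are six fish with five lower free edges, two tails and fin length $4$, and the number of lower left edges on the fin splits them as $3+3$. The number of core nodes of odd abscissa splits the six corresponding trees as $4+2$.

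Two questions remain open. Our proof of Theorem~\ref{thm:zeros} is not bijective, because \eqref{eq:conserved} involves a division and an unbounded height. Is there a natural bijection behind \eqref{eq:product}? Moreover, while $\theta$ is computed in one pass along a path, the bijection $\psi$ is recursive, like $\phi$. Can it be described directly, as was done for $\phi$ in \cite{cfh}?

\end{document}
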